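# Convexity and universality of the strange term at the critical exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vector-valued, non-convex energies whose growth exponent equals the dimension $d$, under Dirichlet conditions on an arbitrary sequence of domains. The energies may be local, of convolution type, or discrete. We prove that the strange term in the Γ-limit always has a convex density, even when the medium oscillates arbitrarily. For homogeneous media the strange term equals $\int\varphi(u)\,d\mu$, where $\mu$ depends only on the domains and $\varphi$ only on the medium. We also show that convexity can fail for every exponent $1<p<d$. The main tool is a decomposition of $W^{1,d}$ maps into jumps across a sparse family of annuli, with a remainder controlled in $L^\infty$.

## 1. Introduction

### 1.1 Known results

When a Dirichlet condition is imposed on many small holes, the limit energy acquires a zero-order "strange term" [CM]. Previous results fall into two groups.

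*Arbitrary holes, convex energies.* Dal Maso–Defranceschi [DD] and Dal Maso–Murat [DM] showed that, for scalar $p$-homogeneous problems, the strange term is $\int|u|^p\,d\mu$ for some measure $\mu$. Monotone systems were treated in [CG, CC]. These results require convexity or monotonicity, and the term they produce depends jointly on the operator and on the holes.

*Special holes, non-convex energies.* Ansini–Braides [AB] treated periodic holes for $p<d$, and [SZZ] treats random balls. Non-local and discrete versions for $p<d$ are in [AGL, Fu]. At the critical exponent $p=d$, Sigalotti treated periodic holes for local energies [S1] and for lattice energies [S2]. Separated holes of general shape were studied for the scalar $d$-Laplacian in [GP].

Recently Brusca and Fusco [BF] treated convolution and lattice energies at $p=d$, for periodic cubic holes much larger than the interaction length. They discovered that the density of the strange term is convex, although the energy is not. Their proof nests rescaled profiles around one isolated hole, so it uses both the geometry and the dilation invariance of the medium.

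We show that the exponent alone is responsible for convexity. For homogeneous media we also identify the strange term for arbitrary holes.

### 1.2 Setting

Let $d\ge2$, let $\Omega\subset\mathbb R^d$ be bounded and open, and let $\Omega_j\subset\Omega$ be open. Put $K_j=\mathbb R^d\setminus\Omega_j$. All Γ-limits are taken in $L^d(\mathbb R^d)$. Functions in $W_0^{1,d}$ are extended by zero and taken quasi-continuous.

We write $\Omega_j\to\mu$ if the scalar functionals $\int|\nabla w|^d$ on $W^{1,d}_0(\Omega_j)$ Γ-converge to
$$\int|\nabla w|^d\,dx+\int_\Omega|w|^d\,d\mu\quad\text{on }W_0^{1,d}(\Omega).$$
Here $\mu$ is a Borel measure, possibly infinite, that vanishes on sets of zero $d$-capacity. Every sequence $(\Omega_j)$ has a subsequence converging in this sense [DD, DM].

For maps $u:\mathbb R^d\to\mathbb R^m$ we consider energies
$$F_j(u)=\iint f_j\big(x,\xi,Du(x,\xi)\big)\,dx\,d\xi$$
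of one of three types.

* **(L) Local.** $u\in W^{1,d}$, $Du=\nabla u$, $d\xi$ is the unit mass at $0$, and $\varepsilon_j=0$.
* **(C) Convolution.** $u\in L^d$, $Du=(u(x+\varepsilon_j\xi)-u(x))/\varepsilon_j$ with $0<\varepsilon_j\to0$, and $d\xi$ is Lebesgue measure.
* **(D) Discrete.** $Du$ is as in (C), $d\xi$ is counting measure on $\mathbb Z^d$, and $u\in L^d$ is constant on the cells $\varepsilon_j(k+[0,1)^d)$, $k\in\mathbb Z^d$.

The Borel integrands $f_j\ge0$ satisfy $f_j(x,\xi,0)=0$ and
$$|f_j(x,\xi,a)-f_j(x,\xi,b)|\le M(\xi)(|a|+|b|)^{d-1}|a-b|,\qquad f_j(x,\xi,a)\ge c_0|a|^d\ \text{ for }|\xi|\le r_0 .$$
Here $c_0>0$, $r_0>1$ and $\int M(\xi)(1+|\xi|^d)\,d\xi<\infty$. No convexity, periodicity or continuity in $x$ is assumed.

Let $G_j=F_j$ on maps vanishing on $K_j$, and $G_j=+\infty$ otherwise. Vanishing means $u\in W_0^{1,d}(\Omega_j;\mathbb R^m)$ in case (L), and $u=0$ a.e. on $K_j$ in the other cases. We assume throughout that
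$$|K_j\cap B(x,\varepsilon_j)|\ge c_0\varepsilon_j^d\qquad\text{for all }x\in K_j.\tag{T}$$
This condition is void in case (L). In case (D) it is automatic when $K_j$ is the union of the closed cells of the pinned sites. In case (C) some such condition is necessary, because the energy does not see null sets.

### 1.3 Results

**Theorem A (convexity).** *Let $\Omega_j\to\mu$. Along a subsequence, $F_j$ and $G_j$ Γ-converge to functionals $F_\infty$ and $G_\infty$ with*
$$G_\infty(u)=F_\infty(u)+\int_\Omega g(x,u)\,d\mu\quad\text{on }W_0^{1,d}(\Omega;\mathbb R^m),$$
*and $G_\infty=+\infty$ elsewhere. The Borel function $g$ satisfies $C^{-1}|z|^d\le g(x,z)\le C|z|^d$ and is convex in $z$.*

Call the energies *homogeneous* if $f_j=f(\xi,a)$ is independent of $x$ and $j$, and positively $d$-homogeneous in $a$. This includes all the integrands of [BF]. We use the following known fact.

**(Hom)** As $\varepsilon\to0$, homogeneous energies Γ-converge to $\int f_{\rm hom}(\nabla u)$ at every compactly supported $u\in W^{1,d}$. The density $f_{\rm hom}$ is quasiconvex, positively $d$-homogeneous and comparable to $|\cdot|^d$.

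In case (L) this is the relaxation theorem [AF]. For (C) and (D) see [AABPT, Theorem 6.1] and [AC, Theorem 4.1]. Those results are stated on bounded domains. For finite interaction range, (Hom) follows by restricting to a large cube and multiplying recovery sequences by a cut-off. For infinite range it then follows from (3.3) below, since $f_{\rm hom}$ is the limit of its finite-range versions [BF, §4.2].

Let $c_L=|\mathbb S^{d-1}|(\log L)^{1-d}$ be the $d$-capacity of $B_1$ in $B_L$. Define
$$\varphi_L(z)=\frac1{c_L}\min\Big\{\int f_{\rm hom}(\nabla v):v\in W_0^{1,d}(B_L;\mathbb R^m),\ v=z\text{ on }B_1\Big\},\qquad\varphi=\lim_{L\to\infty}\varphi_L .$$

**Theorem B (universality).** *Let $\Omega_j\to\mu$ and let the energies be homogeneous. Then the whole sequence $G_j$ Γ-converges to*
$$\int f_{\rm hom}(\nabla u)\,dx+\int_\Omega\varphi(u)\,d\mu\quad\text{on }W_0^{1,d}(\Omega;\mathbb R^m),$$
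*and to $+\infty$ elsewhere. The function $\varphi^{1/d}$ is a norm.*

Thus one scalar computation for the $d$-Laplacian determines the limit for every homogeneous medium. The holes may be random, clustered or fractal, and $\mu$ may be singular.

For example, let $\Omega$ be Lipschitz and take cubes of side $r_j$ and period $\delta_j$ with $\delta_j^{-d}|\log r_j|^{1-d}\to\kappa\in(0,\infty)$. The classical scalar result gives $\mu=\kappa|\mathbb S^{d-1}|\,dx$. Theorem B then gives the formula of [BF], here with a Dirichlet condition on $\partial\Omega$. It also settles the regime $\varepsilon_j\sim r_j$ for convolution energies, which was left open there. In that regime a density defined by non-local capacitary problems was expected. It is in fact the same local density $\varphi$.

**Theorem C (sharpness).** *For every $d\ge2$ and $1<p<d$ there is a quasiconvex, $p$-homogeneous $f$ on $\mathbb R^{3\times d}$, comparable to $|\cdot|^p$, such that*
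$$\varphi_f(z)=\inf\Big\{\int_{\mathbb R^d}f(\nabla v):v\in W^{1,p}(\mathbb R^d;\mathbb R^3),\ v=z\text{ on }B_1\Big\}$$
*is not convex.*

The substitution $v\mapsto z-v(-\,\cdot)$ shows that $\varphi_f$ is the density of the strange term for periodic spherical holes in [AB].

**Method.** We never analyse the holes. The strange term is the least energy of a corrector, and the constraint on a corrector is stable under uniformly small perturbations (§5). Up to such a perturbation, an optimal corrector is a sum of jumps across a sparse family of annuli (§2). The profile on each annulus can then be exchanged independently (§4).

Section 2 uses heavy paths in trees [ST], cubes with thin boundaries [DaM] and sparse families [LN]. Related results are the profile decomposition of [BMM], whose remainder is small in an Orlicz norm, and Stolyarov's proof of Maz'ya's $\Phi$-inequalities [St], which also follows heaviest cubes. Section 4 combines the joining argument of [AB] with Lipschitz truncation [AF, H]. The idea that many scales produce convexity comes from [BF].

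## 2. Decomposition into annuli

Write $v_U$ for the mean of $v$ over $U$. An *$L$-annulus* is a set $A=B_A\setminus B_A^-$, where $B_A=B(x_A,r_A)$ and $B_A^-=B(x_A,r_A/L)$. The *jump* of $v$ across $A$ is
$$a_A(v)=v_{B_A^-}-v_{B_A}.$$
A *chain* $\mathcal C$ is a sequence of $L$-annuli with $B_{A_{l+1}}=B^-_{A_l}$, and $B_{\mathcal C}$ denotes its largest ball. A family of annuli is *$\theta$-sparse* if there are pairwise disjoint measurable sets $E_A\subset A$ with $|A\setminus E_A|\le\theta|A|$.

**Theorem 2.1.** *Let $L\ge2$, $0<\theta\le\frac12$ and $s>0$. Let $v:\mathbb R^d\to\mathbb R^n$ be Lipschitz and supported in the concentric half of a cube $Q_0$. Put $\gamma=(\|v\|_{BMO}\|\nabla v\|_d)^{1/2}$. There is a finite $\theta$-sparse family of $L$-annuli with $B_A\subset Q_0$ and $r_A\ge s$, partitioned into chains, such that a.e.*
$$\Big|v-\sum_Aa_A(v)1_{B_A^-}\Big|+\sum_{\mathcal C}\Big(\max_{A\in\mathcal C}|a_A(v)|\Big)1_{B_{\mathcal C}}\le C_*\big(\gamma+s\|\nabla v\|_\infty\big).\tag{2.1}$$
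*The constant $C_*$ depends only on $d,n,L,\theta$.*

*Proof.* Assume $v\not\equiv0$. Let $\sigma$ be the probability measure proportional to $|\nabla v|^d\,dx$, and let $\alpha=1/(2d)$. Suppose $U$ is convex with $|U|\ge c(\operatorname{diam}U)^d$, and $U'\subset U$ has $|U'|\ge c|U|$. By Poincaré's inequality,
$$|v_{U'}-v_U|\le C\min\{\|v\|_{BMO},\|\nabla v\|_{L^d(U)}\}\le C\gamma\,\sigma(U)^\alpha.\tag{2.2}$$

**Step 1: a tree of boxes.** Let $\ell_0$ be the side of $Q_0$ and $\ell_k=4^{-k}\ell_0$. We construct nested partitions of $Q_0$ into half-open boxes, where boxes of generation $k$ have sides in $[\ell_k,4\ell_k]$.

Given a box $P$ of generation $k$, divide each side into equal parts of length in $[2\ell_{k+1},3\ell_{k+1}]$. Move each interior division point $t$ on the $\nu$-th axis by at most $\ell_{k+1}/2$, so that
$$\sigma(P\cap\{|x_\nu-t|\le\tau\})\le C\frac\tau{\ell_k}\sigma(P)\qquad\text{for all }\tau>0.\tag{2.3}$$
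This is possible by the one-dimensional weak $(1,1)$ maximal inequality. These points define the children of $P$. The faces of $Q_0$ also satisfy (2.3) with $P=Q_0$, by the assumption on the support.

Among the children of each box, choose one of largest $\sigma$-measure and call it *heavy*. Call the others *light*. Let $i(Q)$ be the number of light boxes among $Q$ and its ancestors. Then $\sigma(Q)\le2^{-i(Q)}$. Moreover, if $Q$ has generation $k$,
$$\sigma\{x\in Q:\operatorname{dist}(x,\partial Q)\le t\ell_k\}\le Ct\,2^{-i(Q)}\qquad(t>0).\tag{2.4}$$
Indeed, each face of $Q$ satisfies (2.3) for a box $P\supset Q$ of some generation $k'\le k$. It contributes at most $Ct\,4^{k'-k}2^{-i(P)}$, and $i(Q)-i(P)\le k-k'$.

Call $Q_0$ and all light boxes *tops*. Distinct tops with the same value of $i$ are disjoint.

**Step 2: one top.** Let $Q$ be a top of generation $k$. Put $i=i(Q)$ and $\gamma_i=2^{-\alpha i}\gamma$. Let $Q=Q^k\supset Q^{k+1}\supset\cdots$ be its successive heavy descendants. Their closures shrink to a point $x_Q$. Put
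$$\delta_Q=\operatorname{dist}(x_Q,\partial Q),\qquad m(r)=v_{B(x_Q,r)\cap Q}.$$
By (2.2),
$$|m(r)-m(r')|\le C\gamma_i\big(1+|\log(r/r')|\big).\tag{2.5}$$
We claim that, for $h\ge k$ and $r>0$,
$$\operatorname{dist}(x_Q,\partial Q^h)\le r\le16\sqrt d\,\ell_h\quad\Longrightarrow\quad|m(r)-v_{Q^h}|\le C\gamma_i.\tag{2.6}$$
Let $h'\ge h$ be the first index with $4\sqrt d\,\ell_{h'}<r$. Then $Q^{h'}\subset B(x_Q,r)\cap Q$, and these sets have comparable volumes. So $|m(r)-v_{Q^{h'}}|\le C\gamma_i$. For $h\le l<h'$, the box $Q^l$ lies within distance $8\sqrt d\,\ell_l$ of $\partial Q^h$. By (2.4) and (2.2),
$$|v_{Q^{l+1}}-v_{Q^l}|\le C4^{\alpha(h-l)}\gamma_i .$$
Summing over $l$ proves (2.6).

For $x\in Q\setminus\{x_Q\}$, let $h$ be the first index with $x\notin Q^h$, and let $Q'(x)$ be the light child of $Q^{h-1}$ containing $x$. Apply (2.2) in $Q^{h-1}$ and (2.6) with $r=|x-x_Q|$. This gives
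$$|v_{Q'(x)}-m(|x-x_Q|)|\le C\gamma_i.$$
Taking $h=k$ in (2.6) also gives $|m(r)-v_Q|\le C\gamma_i$ for all positive $r\ge\delta_Q$.

If $\delta_Q>0$, attach to $Q$ the infinite chain $\mathcal C_Q$ centred at $x_Q$ with outer radii
$$\rho_l=\tfrac\theta8\,2^{-i}L^{-l}\delta_Q,\qquad l\ge0.$$
If $\delta_Q=0$, let $\mathcal C_Q$ be empty. The function $\sum_{A\in\mathcal C_Q}a_A(v)1_{B_A^-}$ equals $m(\rho_l)-m(\rho_0)$ on the $l$-th annulus and vanishes outside $B(x_Q,\rho_0)$. The last two estimates and (2.5) therefore give, for $x\in Q\setminus\{x_Q\}$,
$$\Big|v_{Q'(x)}-v_Q-\sum_{A\in\mathcal C_Q}a_A(v)1_{B_A^-}(x)\Big|+\sup_{A\in\mathcal C_Q}|a_A(v)|\le C\big(1+i+\log(L/\theta)\big)\gamma_i.\tag{2.7}$$

**Step 3: summation.** Let $x\in Q_0$ be different from all the points $x_Q$. The tops containing $x$ form a sequence $Q_0\supset Q_1\supset\cdots$ with $i(Q_i)=i$ and $Q_{i+1}=Q_i'(x)$. We have
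$$v(x)=v_{Q_0}+\sum_i(v_{Q_{i+1}}-v_{Q_i}).$$
Also $|v_{Q_0}|\le C\gamma$ by (2.2), since $v$ vanishes on a fixed portion of $Q_0$. The right side of (2.7) is summable in $i$. So the left side of (2.1) is at most $C_*\gamma$ for the infinite family $\bigcup_Q\mathcal C_Q$.

**Step 4: sparseness.** If $P\subsetneq Q$ are tops, then $x_Q$ is not an interior point of $P$. Hence
$$\delta_P\le|x_P-x_Q|.\tag{2.8}$$
For $A\in\mathcal C_Q$, let $E_A$ be $A$ minus the balls $B_{\mathcal C_P}$ of all tops $P\subsetneq Q$. These sets are pairwise disjoint.

If such a ball meets $A$, then (2.8) gives $|x_P-x_Q|\le2r_A$ and $B(x_P,\delta_P)\subset B(x_Q,4r_A)$. For fixed $i(P)$, the balls $B(x_P,\delta_P)$ are disjoint. Therefore
$$|A\setminus E_A|\le\sum_{i\ge1}\big(\tfrac\theta82^{-i}\big)^d4^d|B_A|\le\theta|A|.$$

**Step 5: small annuli.** Discard the annuli with $r_A<s$. Finitely many remain. Since $|a_A(v)|\le2r_A\|\nabla v\|_\infty$, it suffices to show that the discarded annuli with $x\in B_A$ satisfy $\sum r_A\le Cs$.

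The tops of these annuli are nested and satisfy $|x-x_Q|<s$. The largest contributes at most $2s$. Any other top $P$ has $\delta_P\le2s$ by (2.8), so it contributes at most $2^{-i(P)}s$. The values $i(P)$ are distinct, and the bound follows. ∎

## 3. Basic estimates

In this section and the next we drop the index $j$. All constants are independent of $j$.

Call $(x,\xi)$ a *bond* with endpoints $x$ and $y=x+\varepsilon\xi$. In case (L), $y=x$. We give bonds the measure $M(\xi)\,dx\,d\xi$, write $\|\cdot\|$ for its $L^d$ norm, and put $[u]=\|Du\|$. By Hölder's inequality,
$$\Big|\iint f(x,\xi,P)-\iint f(x,\xi,P')\Big|\le(\|P\|+\|P'\|)^{d-1}\|P-P'\|.\tag{3.1}$$

To compare local and non-local energies, we also allow $0<\varepsilon_j\to0$ in case (L), subject to (T). This auxiliary parameter does not affect $F_j$ or $G_j$.

In all three cases,
$$\int_U|u(x+h)-u(x)|^d\,dx\le C(|h|+\varepsilon)^d\int_{|\xi|\le1}\int_{U+B_{C(|h|+\varepsilon)}}|Du|^d\,dx\,d\xi.\tag{3.2}$$
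This is standard in case (L). In case (D), join the two cells by a lattice path. In case (C) with $|h|\le\varepsilon/2$, compare both values with $u(x')$ and average over $x'\in B(x,\varepsilon/2)$. Longer increments are sums of such steps.

Let $F^T$ be the energy restricted to $|\xi|\le T$, where $T\ge r_0$, and let $F^*(u)=\iint_{|\xi|\le r_0}|Du|^d$. By (3.2), uniformly in $j$ and $T$,
$$F\asymp F^T\asymp F^*\asymp[\,\cdot\,]^d,\qquad(1-\tau_T)F\le F^T\le F,\qquad\tau_T\to0\ \text{ as }T\to\infty.\tag{3.3}$$
From now on we assume **finite range**: only bonds with $|\xi|\le T$ occur, and constants may depend on $T$. We remove this assumption in the proofs of Theorems A and B.

Let $X$ be the space on which $F$ is defined. In case (L) we restrict $X$ to compactly supported Lipschitz maps. By density this does not change the Γ-limits.

Put $\hat x=\varepsilon\lfloor x/\varepsilon\rfloor$ in case (D) and $\hat x=x$ otherwise, and write $\hat\zeta(x)=\zeta(\hat x)$. For $x\ne y$ define a pseudometric by
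$$\varrho(x,y)=|x-y|\ \text{ in (L)},\qquad |x-y|+\varepsilon\ \text{ in (C)},\qquad|\hat x-\hat y|\ \text{ in (D)}.$$
The symbol $\operatorname{Lip}$ refers to $\varrho$. A compactly supported, measurable, $\varrho$-Lipschitz map $\psi$ belongs to $X$ and satisfies $|D\psi|\le C\operatorname{Lip}\psi$.

Let $\bar v$ be the convolution of $v$ with a standard mollifier supported in $B_\varepsilon$. If $\varepsilon=0$, let $\bar v=v$.

**Lemma 3.1.** *For $v\in X$ we have $\|\nabla\bar v\|_d\le C[v]$ and $\|v-\bar v\|_d\le C\varepsilon[v]$. There is a function $H\ge0$ with $\|H\|_d\le C[v]$ such that:*

1. *$|v(x)-v(y)|\le\varrho(x,y)(H(x)+H(y))$ for all $x,y$, and $|Dv|\le C(H(x)+H(y))$ on a.e. bond;*
2. *$|v(x)-\bar v_B|\le rH(x)$ for every ball $B$ of radius $r\ge\varepsilon$ and every $x\in2B$.*

*Proof.* The first two bounds follow from (3.2) and Minkowski's inequality. With $\mathcal M$ the maximal operator, take
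$$H=C\big(\mathcal M|\nabla\bar v|+\varepsilon^{-1}|v-\bar v|\big).$$
Omit the second term if $\varepsilon=0$, and add $C\mathcal M|\nabla v|$ in case (L). Both properties follow from the standard inequality $|w(x)-w_B|\le Cr\mathcal M|\nabla w|(x)$, valid for Lipschitz $w$ and $x\in2B$. ∎

In particular, a sequence with bounded energy and supports in a fixed ball is precompact in $L^d$ as $\varepsilon\to0$, and its limit points lie in $W^{1,d}$.

Fix a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\Phi_t(z)=\chi(|z|/t)z$, so that $|\Phi_t(z)-z|\le2t$.

**Lemma 3.2.** *Let $z\in X$, with values in any $\mathbb R^n$. Let $\Sigma_t$ be the set of bonds with $|z|>t$ at some endpoint. For every $\delta>0$ and $k\in\mathbb N$ there is $t\in\{\delta,2\delta,\dots,2^{k-1}\delta\}$ such that*
$$\|D\Phi_t(z)-1_{\Sigma_t}Dz\|\le Ck^{-1/d}[z].$$

*Proof.* Let $e_t=D\Phi_t(z)-1_{\Sigma_t}Dz$. It suffices to show that $\sum_t|e_t|\le C|Dz|$. In case (L), $|e_t|\le C|Dz|$ and $e_t$ vanishes a.e. outside $\{t<|z|<2t\}$, so this is clear.

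In the other cases, let $a,b$ be the endpoint values, with $|b|\le|a|$. Then $e_t=0$ unless $|b|/2<t<|a|$, and $\varepsilon|e_t|\le\min\{C|a-b|,4t\}$. If $|b|\ge|a|/2$, at most two values of $t$ contribute. Otherwise $\varepsilon\sum_t|e_t|\le8|a|\le16|a-b|$. ∎

## 4. Cutting and pasting on annuli

A *profile* for $(A,a)$ is a $\varrho$-Lipschitz map $\psi\in X$ such that $\psi=a$ on $B_A^-$, $\psi=0$ outside $B_A$, and $D\psi(x,\xi)=0$ for a.e. $x\notin A$. Let $F(v;E)$ denote the energy of the bonds with $x\in E$.

**Lemma 4.1 (cutting).** *For every $\eta>0$ and every sufficiently large $L=2^n$ there are $\Lambda,R,\theta_0>0$ with the following property. Let $A$ be an $L$-annulus with $r_A\ge R\varepsilon$, and let $E\subset A$ satisfy $|A\setminus E|\le\theta_0|A|$. Let $v\in X$, $a=a_A(\bar v)$ and $h=\|H\|_{L^d(E)}$. Then there is a profile $\psi$ for $(A,a)$ with*
$$|\psi|\le\Lambda|a|,\qquad r_A\operatorname{Lip}\psi\le\Lambda h,\qquad F(\psi)\le F(v;E)+\eta h^d.$$

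*Proof.* Fix a large integer $k$ and let $n\ge k^4$. Constants $C$ do not depend on $k$ or $n$. Use coordinates centred at $x_A$, and write
$$r=r_A,\qquad\rho_l=2^{-l}r,\qquad A_l=B_{\rho_l}\setminus B_{\rho_{l+1}},\qquad m_l=\bar v_{B_{\rho_l}}.$$
Choose $R$ so that $(T+2\sqrt d)\varepsilon\le\rho_n/10$. Take $\theta_0$ so small that $|E\cap A_l|\ge|A_l|/2$ for $l<n$.

By Lemma 3.1, $|m_{l+1}-m_l|\le2\rho_lH$ on $A_l$. Hence $|m_{l+1}-m_l|\le Ch$. If $a=0$ we take $\psi=0$. So assume $a\ne0$, which forces $h>0$.

**Boundary values.** Choose $i\in[2,k+1]$ and $i'\in[n-k-2,n-3]$ such that the sets $Y=A_{i-1}\cup A_i\cup A_{i+1}$ and $Y'=A_{i'-1}\cup A_{i'}\cup A_{i'+1}$ satisfy
$$\int_{E\cap(Y\cup Y')}H^d\le6h^d/k.$$
Let $\zeta$ be a cut-off equal to $1$ on $B_{\rho_{i+1}}$ and to $0$ outside $B_{\rho_i}$, with $|\nabla\zeta|\le C/\rho_i$. Define $\zeta'$ in the same way with $i'$. Let $\omega$ equal $1$ on $B_{\rho_{n-1}}$, vanish outside $B_{\rho_1}$, and be affine in $\log|x|$ in between. Set
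$$w=\hat\zeta\,(v-m_i)-\hat\zeta'(v-m_{i'})+b\,\hat\omega,\qquad b=(m_n-m_{i'})+(m_i-m_0).$$
Let $A^\circ=\{\frac32\rho_n<|x|<\frac34r\}$. Then $w=a$ on the inner component of the complement of $A^\circ$, and $w=0$ on the outer one. We have $|b|\le Ckh$ and $[\hat\omega]^d\le Cn^{1-d}$, so $[b\hat\omega]\le Ch/k$.

On a bond with both endpoints in $Y$, or both in $Y'$, Lemma 3.1 gives
$$|D(w-b\hat\omega)|\le C(H(x)+H(y)).$$
On any other bond, each cut-off takes the same value, $0$ or $1$, at both endpoints. There $D(w-b\hat\omega)$ is either $0$ or $Dv$, and in the second case both endpoints lie in $A^\circ$.

**Lipschitz extension.** For $\lambda\ge h/r$ let
$$J=(\mathbb R^d\setminus A^\circ)\cup(E\cap\{H\le\lambda\}).$$
By the preceding paragraph, on bonds with both endpoints in $J$ we have $Dw=1_ZDv+e$ with $\|e\|\le Chk^{-1/d}$. Here $Z$ is a set of bonds with both endpoints in $E$, so $\|1_ZDv\|\le Ch$.

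On $J\cap A^\circ$ we have $\operatorname{Lip}v\le2\lambda$ and $|v-m_0|\le r\lambda$. The factor $\hat\zeta-\hat\zeta'$ vanishes outside $A^\circ$, and $w-(\hat\zeta-\hat\zeta')(v-m_0)$ has Lipschitz constant at most $C_Lh/r$. Hence $w|_J$ is $C_L\lambda$-Lipschitz. Extend it componentwise by McShane's formula to a profile $\psi_0$.

The bonds with an endpoint outside $J$ have measure at most $C|J^c|$. Therefore
$$\|D\psi_0-1_ZDv\|\le Chk^{-1/d}+C_L\lambda|J^c|^{1/d}.\tag{4.1}$$
Now $\int_0^\infty\lambda^{d-1}|E\cap\{H>\lambda\}|\,d\lambda\le h^d$. So for any $\Lambda_0>1$ there is $\lambda\in[h/r,\Lambda_0h/r]$ with
$$\lambda^d|J^c|\le h^d\big(1/\log\Lambda_0+C\Lambda_0^d\theta_0\big).$$
Choose $\Lambda_0$ large, and then $\theta_0$ small, so that the right side of (4.1) is at most $Chk^{-1/d}$. In particular $[\psi_0]\le Ch$.

**Truncation.** Apply Lemma 3.2 to $\psi_0$ with $\delta=|a|$, and put $\psi=\psi_0-\Phi_t(\psi_0)$. This is a profile for $(A,a)$ with $|\psi|\le2^k|a|$ and $\operatorname{Lip}\psi\le C_L\lambda$. Moreover
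$$\|D\psi-1_{Z\setminus\Sigma_t}Dv\|\le Chk^{-1/d}.$$
By (3.1), $F(\psi)\le F(v;E)+Ch^dk^{-1/d}$. Choosing $k$ with $Ck^{-1/d}\le\eta$ completes the proof. ∎

Consider a $\theta$-sparse family with $\theta\le\theta_0$ and all $r_A\ge R\varepsilon$. Apply the lemma with $E=E_A$. Since the sets $E_A$ are disjoint, we obtain profiles $\psi_A$ for $(A,a_A(\bar v))$ with
$$\sum_AF(\psi_A)\le F(v)+C\eta[v]^d,\qquad\sum_A(r_A\operatorname{Lip}\psi_A)^d\le C\Lambda^d[v]^d.\tag{4.2}$$

**Lemma 4.2 (pasting).** *Let $\theta\le\frac12$. For any profiles $\psi_A$ on a finite $\theta$-sparse family,*
$$F\Big(\sum_A\psi_A\Big)\le\sum_AF(\psi_A)+C\theta^{1/(2d)}\sum_A(r_A\operatorname{Lip}\psi_A)^d.$$

*Proof.* Put $\lambda_A=\operatorname{Lip}\psi_A$ and $I^d=\sum(r_A\lambda_A)^d$. Write $D\sum\psi_A=P+P'$ with $P=\sum1_{E_A}(x)D\psi_A$. By disjointness, $\|P\|\le CI$ and $\iint f(x,\xi,P)\le\sum F(\psi_A)$. Also $|P'|\le C\sum\lambda_A1_{A\setminus E_A}$.

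Let $d'=d/(d-1)$ and $q=2d/(2d-1)<d'$. For $\phi\ge0$ with $\|\phi\|_{d'}=1$, put $\phi^*=(\mathcal M\phi^q)^{1/q}$, so that $\|\phi^*\|_{d'}\le C$. By Hölder's inequality,
$$\sum_A\lambda_A\int_{A\setminus E_A}\phi\le C\theta^{1/(2d)}\sum_A\lambda_A\int_{E_A}\phi^*\le C\theta^{1/(2d)}I.$$
By duality, $\|P'\|\le C\theta^{1/(2d)}I$. Now apply (3.1). ∎

## 5. The strange term as a screening cost

By compactness of Γ-convergence, we may assume that all the sequences of functionals under discussion Γ-converge. Let $W$ be the space of compactly supported maps in $W^{1,d}(\mathbb R^d;\mathbb R^m)$. By Lemma 3.1, $G_\infty=+\infty$ outside $W$.

A *reference sequence* for $u\in W$ is a sequence of Lipschitz maps $U_j$, supported in a fixed ball, such that $U_j\to u$ in $L^d$ and $|\nabla U_j|^d$ is equi-integrable. If $\varepsilon_j>0$, we also require $\varepsilon_j\|U_j\|_{C^2}\to0$. Then $\hat U_j\in X_j$, $\hat U_j-U_j\to0$ uniformly, and $|D\hat U_j|\le C|\nabla U_j|+o(1)$.

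Slow mollification gives a reference sequence that converges strongly in $W^{1,d}$. Hence $F_\infty$ is finite on $W$. Adding such sequences to recovery sequences and using (3.1) shows that $F_\infty$ is continuous for the $W^{1,d}$ norm. So the strange term
$$S=G_\infty-F_\infty:W\to[0,\infty]$$
is lower semicontinuous for that norm.

We say that $(v_j)$ *screens* $u$ if $v_j\to0$ in $L^d$ and $\sup_{K_j}|U_j+v_j|\to0$ for some reference sequence $U_j$. In cases (C) and (D) an essential supremum suffices.

**Proposition 5.1.** *Let $u\in W$.*

*(a) If $v_j\in X_j$ screens $u$, possibly along a subsequence, then $S(u)\le\liminf F_j(v_j)$.*

*(b) Let $S(u)<\infty$, and let $U_j$ be any reference sequence for $u$. There are $v_j\in X_j$, supported in a fixed ball, that screen $u$ with this reference sequence and satisfy $F_j(v_j)\to S(u)$. Moreover,*
$$\sup_{K_j}|U_j+\bar v_j|+\|\bar v_j\|_{BMO}+\varepsilon_j\|\nabla\bar v_j\|_\infty\to0.\tag{5.1}$$

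*Proof.* Suppose $[z_j]$ is bounded and $0<\delta_j\to0$. Lemma 3.2, with $k\to\infty$ slowly, gives $t_j\ge\delta_j$ with $t_j\to0$ and
$$D\Phi_{t_j}(z_j)=1_{\Sigma_j}Dz_j+o(1)\quad\text{in }\|\cdot\|.\tag{5.2}$$
If $z_j\to0$ in $L^d$, we take $\delta_j\ge\|z_j\|_d^{1/2}$. Then the measure of $\Sigma_j$ tends to zero, and so $\|1_{\Sigma_j}D\hat U_j\|\to0$.

(a) We may assume that $F_j(v_j)$ converges to a finite limit. Let $w_j\to u$ be a recovery sequence for $F_\infty$, and put $y_j=w_j-\hat U_j$. Apply (5.2) to the pair $z_j=(y_j,v_j)$, and set
$$u_j'=w_j+\chi(|z_j|/t_j)\,(v_j-y_j).$$
Then $u_j'\to u$ and $Du_j'=1_{\Sigma_j^c}Dw_j+1_{\Sigma_j}Dv_j+o(1)$. Thus
$$F_j(u_j')\le F_j(w_j)+F_j(v_j)+o(1).$$
Also $|u_j'-\hat U_j-v_j|\le4t_j$, so $u_j'\to0$ uniformly on $K_j$.

Apply (5.2) again, now to $u_j'$ with $\delta_j\ge\sup_{K_j}|u_j'|$. The resulting maps vanish on $K_j$, converge to $u$, and have energy at most $F_j(u_j')+o(1)$. This proves (a).

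(b) Let $u_j\to u$ be a recovery sequence for $G_\infty$. Apply (5.2) to $z_j=u_j-\hat U_j$ and put $v_j=\Phi_{t_j}(z_j)$. Then $Dv_j=1_{\Sigma_j}Du_j+o(1)$, so
$$F_j(u_j)=F_j(v_j)+F_j(u_j-v_j)+o(1).$$
Since $u_j-v_j\to u$, we get $\limsup F_j(v_j)\le S(u)$. On $K_j$ we have $|\hat U_j+v_j|\le2t_j$. So $v_j$ screens $u$, and (a) gives $F_j(v_j)\to S(u)$.

To prove (5.1), let $\sigma$ be a weak limit point of the measures $\sigma_j=(\int|Du_j|^dM\,d\xi)\,dx$. We show that $\sigma$ has no atom at a given point, which we take as the origin.

For small $r$, let $\zeta$ vanish on $B_{r^2}$, equal $1$ outside $B_r$, and be affine in $\log|x|$ in between. Put $Y=\{r^2/2\le|x|\le2r\}$. For large $j$,
$$F_j(\hat\zeta u_j)+F_j((1-\hat\zeta)u_j)\le F_j(u_j)+C\sigma_j(Y)+C\int_Y\frac{|u_j|^d}{|x|^d|\log|x||^d}\,dx .$$
The second term on the left is at least $C^{-1}\sigma_j(B_{r^2/2})$. Therefore
$$G_\infty(\zeta u)+C^{-1}\sigma(\{0\})\le G_\infty(u)+C\sigma(Y)+C\int_Y\frac{|u|^d}{|x|^d|\log|x||^d}\,dx.$$
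The last integrand is integrable near $0$, by the one-dimensional Hardy inequality in the variable $\log(1/|x|)$. So the last two terms vanish as $r\to0$. Since $\zeta u\to u$ in $L^d$ and $G_\infty$ is lower semicontinuous, $\sigma(\{0\})=0$.

We have $|Dv_j|\le C(|Du_j|+|D\hat U_j|)$. It follows that
$$\lim_{r\to0}\limsup_j\sup_x\int\!\!\int_{B(x,r)}|Dv_j|^dM\,dx\,d\xi=0.$$
Let $b_j$ be the supremum of the mean oscillation of $v_j$ over balls $B$ of radius $r\ge\varepsilon_j$. By (3.2), this oscillation is at most $C\|1_{CB}Dv_j\|$. It is also at most $C\|v_j\|_d/r$. Hence $b_j\to0$.

Directly from the convolution formula, $\varepsilon_j\|\nabla\bar v_j\|_\infty+\|\bar v_j\|_{BMO}\le Cb_j$. If $\varepsilon_j>0$ and $x\in K_j$, then by (T) the value $\bar v_j(x)$ is within $Cb_j$ of the mean of $v_j$ over $K_j\cap B(x,\varepsilon_j)$. That mean is $-U_j(x)+o(1)$, uniformly in $x$. This proves (5.1). ∎

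## 6. Proof of Theorem B

### 6.1 The norm

We recall the nesting argument of [BF]. Let $v_l$ be a minimizer for $\varphi_L(z_l/n)$, for $l=1,\dots,n$. Testing with $\sum_lv_l(x/L^{l-1})$ gives
$$\varphi_{L^n}\Big(\frac1n\sum_lz_l\Big)\le\frac1n\sum_l\varphi_L(z_l).$$
Take all $z_l$ equal and use that $c_L\varphi_L$ is non-increasing in $L$. This shows that $\lim_L\varphi_L$ exists and equals $\inf_L\varphi_L$. The case $n=2$ shows that $\varphi$ is midpoint convex.

The substitution $v\mapsto-v(-\,\cdot)$ shows that $\varphi_L$ is even. The $\varphi_L$ are $d$-homogeneous and uniformly comparable to $|z|^d$. They are locally equi-Lipschitz, as one sees by adding multiples of the radial capacitary potential. Hence $N=\varphi^{1/d}$ is a norm, and $\varphi_L\to\varphi$ uniformly on the unit sphere.

### 6.2 The cost of one annulus

**Lemma 6.1.** *Let $F$ be homogeneous and $0<\eta<1$. For every sufficiently large $L=2^n$ there are $\Lambda,R$ such that, for every $L$-annulus with $r_A\ge R\varepsilon$ and every $a\in\mathbb R^m$:*

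1. *every profile $\psi$ for $(A,a)$ satisfies $F(\psi)\ge(1-\eta)c_L\varphi(a)$;*
2. *some profile satisfies $F(\psi)\le(1+\eta)c_L\varphi(a)$ and $\|\psi\|_\infty+r_A\operatorname{Lip}\psi\le\Lambda|a|$.*

*Proof.* The energy is invariant under simultaneous dilation of $x$ and $\varepsilon$. It is also invariant under translations, by lattice vectors in case (D). So we may assume $|a|=1$, $r_A=1$ and $|x_A|\le\sqrt d\,\varepsilon$. By contradiction, it suffices to prove both claims for large $k$ along any sequence with $\varepsilon_k\to0$ and $a_k\to a$, with $\Lambda$ independent of the sequence. Write $A_k$ and $F_k$ for the corresponding annuli and energies.

Profiles of bounded energy have a subsequence converging to a $W^{1,d}$ map that equals $a$ on $B_{1/L}$ and vanishes outside $B_1$. Claim 1 follows from (Hom) and $\varphi_L\ge\varphi$.

For claim 2, let $v$ be a minimizer for $\varphi_L(a)$, rescaled to $B_1$. Let $w_k\to v$ be a recovery sequence given by (Hom). Then $a_{A_k}(\bar w_k)\to a-v_{B_1}$, and Poincaré's inequality gives $|v_{B_1}|\le Cc_L^{1/d}$.

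Let $\omega$ be the radial capacitary potential of $B_{1/L}$ in $B_1$. For large $L$ and $k$, the mollification of $\hat\omega$ has jump at least $1/2$ across $A_k$, and $[\hat\omega]^d\le Cc_L$. So there are $b_k\in\mathbb R^m$ with $|b_k|\le Cc_L^{1/d}$ such that the mollification of $w_k+b_k\hat\omega$ has jump exactly $a_k$.

Apply Lemma 4.1 to this map, with $E=A_k$ and a parameter $\eta'$. Here $h^d\le Cc_L$. We obtain a profile with the required bounds and
$$F_k(\psi)\le c_L\big(\varphi_L(a)+Cc_L^{1/d}+C\eta'\big)+o(1).$$
Choosing $\eta'$ small and then $L$ large proves claim 2. ∎

### 6.3 Exchanging the medium

**Proposition 6.2.** *Let $F_j$ and $F_j'$ be homogeneous energies, possibly of different types, with the same $\varepsilon_j$, the same $\Omega_j$ and the same $\varphi$. Then their strange terms $S$ and $S'$ coincide.*

*Proof.* Let $S(u)<\infty$ and take $v_j$ from Proposition 5.1(b). Fix $\eta\in(0,\frac12)$. Fix $L,\Lambda,R,\theta_0$ so that Lemmas 4.1 and 6.1 apply to both energies. Then fix $\theta\le\min\{\theta_0,\frac12\}$.

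By (5.1), there are positive $s_j\ge R\varepsilon_j$ with $s_j\|\nabla\bar v_j\|_\infty\to0$. Apply Theorem 2.1 to $\bar v_j$ with $s=s_j$ and a fixed cube $Q_0$. The right side of (2.1) tends to zero. Write $a_A=a_A(\bar v_j)$. By (4.2) and Lemma 6.1(1),
$$(1-\eta)c_L\sum_A\varphi(a_A)\le F_j(v_j)+C\eta.$$
In particular $\sum|a_A|^d\le C/c_L$.

Let $\psi_A'$ be the profiles given by Lemma 6.1(2) for $F_j'$, and put $v_j'=\sum_A\psi_A'$. By Lemma 4.2,
$$F_j'(v_j')\le\frac{1+\eta}{1-\eta}\big(F_j(v_j)+C\eta\big)+C\theta^{1/(2d)}\Lambda^d/c_L.$$
We have $|\psi_A'-a_A1_{B_A^-}|\le\Lambda|a_A|1_A$, and each point lies in at most one annulus of each chain. So (2.1) gives $\|v_j'-\bar v_j\|_\infty\to0$. By (5.1), $v_j'$ screens $u$.

Apply Proposition 5.1(a), then let $\theta\to0$, and then $\eta\to0$. This gives $S'(u)\le S(u)$. The reverse inequality follows by symmetry. ∎

### 6.4 Reduction to the scalar problem

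For a matrix $P$ put $|P|_N=\max_{|e|=1}N(Pe)$, and consider the convex local energy $\int|\nabla v|_N^d$. We have $|\nabla N(v)|\le|\nabla v|_N$ and $|z\otimes e|_N=N(z)|e|$. So the density associated with this energy is $N^d=\varphi$. By Proposition 6.2, its strange term $S_N$ equals $S$.

It remains to compare $S_N$ with the strange term $S_0$ of the scalar energy $\int|\nabla w|^d$. Both energies are local, so we now take $\varepsilon_j=0$. We claim that
$$S_N(u)=S_0(N(u))\qquad(u\in W).\tag{6.1}$$

If $v_j$ screens $u$ with reference sequence $U_j$, then $-N(v_j)$ screens $N(u)$ with reference sequence $N(U_j)$. Proposition 5.1 gives $S_0(N(u))\le S_N(u)$.

Conversely, suppose $S_0(N(u))<\infty$. Take a reference sequence $U_j\to u$ that converges strongly in $W^{1,d}$. Let $w_j$ be given by Proposition 5.1(b) for the scalar reference sequence $N(U_j)$. Put
$$v_j=-\tau_jU_j,\qquad\tau_j=\min\{1,|w_j|/N(U_j)\},$$
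with $\tau_j=1$ where $U_j=0$. The map $v_j$ is Lipschitz, $N(v_j)\le|w_j|$, and $N(U_j+v_j)\le|N(U_j)+w_j|$. So $v_j$ screens $u$. The chain rule gives
$$|\nabla v_j|_N\le|\nabla w_j|+C\tau_j|\nabla U_j|.$$
The last term tends to zero in $L^d$, because $\tau_j\to0$ in measure on $\{u\ne0\}$ and $\nabla u=0$ a.e. on $\{u=0\}$. This proves (6.1).

By the definition of $\mu$, $S_0(w)=\int|w|^d\,d\mu$ on $W_0^{1,d}(\Omega)$, and $S_0=+\infty$ otherwise. For $u\in W$, we have $N(u)\in W_0^{1,d}(\Omega)$ if and only if $u\in W_0^{1,d}(\Omega;\mathbb R^m)$. Thus (6.1) gives the formula of Theorem B. The limit does not depend on the subsequence, so the whole sequence converges.

For infinite range, apply the result to $F_j^T$. By (3.3), the constrained energies, the bulk limits and the densities $\varphi$ change by factors between $1-\tau_T$ and $1$. Let $T\to\infty$. ∎

## 7. Proof of Theorem A

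We use a classical balancing lemma, see [BG]: *if $b_1,\dots,b_k\in\mathbb R^m$ have length at most $\beta$, there are signs $\epsilon_l$ such that every partial sum $\sum_{l\le n}\epsilon_lb_l$ has length at most $C_m\beta$.*

Here is a proof. For a suitable $C_m$, any $C_m$ vectors of length at most $\beta$ include two whose difference has length at most $\beta$. Read in the $b_l$ one at a time. Whenever $C_m$ vectors are present, replace two such vectors by their difference. At the end each $b_l$ carries a sign, and the $n$-th partial sum is a signed sum of the vectors present at time $n$.

**Step 1: $S$ is convex.** Suppose $S(u)$ and $S(u')$ are finite, and take $v_j,v_j'$ from Proposition 5.1(b). Fix $\eta$, then $L,\Lambda,R,\theta_0$ as in Lemma 4.1, and then $\theta\le\min\{\theta_0,\frac12\}$.

Apply Theorem 2.1 to the pair $V_j=(\bar v_j,\bar v_j')$, with positive $s_j\ge R\varepsilon_j$ such that $s_j\|\nabla V_j\|_\infty\to0$. The right side of (2.1) tends to zero. Write $a_A(V_j)=(a_A,a_A')$. Lemma 4.1 gives two sets of profiles $\psi_A,\psi_A'$ on the same annuli, each satisfying (4.2).

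Order each chain from the outside in, and apply the balancing lemma to the vectors $a_A-a_A'$. This gives signs $\epsilon_A$. Define
$$v_j^\pm=\sum_A\Big(\frac{1\pm\epsilon_A}2\,\psi_A+\frac{1\mp\epsilon_A}2\,\psi_A'\Big).$$
Each of the profiles $\psi_A,\psi'_A$ is used in exactly one of these two maps. By Lemma 4.2 and (4.2),
$$F_j(v_j^+)+F_j(v_j^-)\le F_j(v_j)+F_j(v_j')+C\eta+C\Lambda^d\theta^{1/(2d)}.$$

In each chain, the annuli with $x\in B_A^-$ form an initial segment. By the choice of signs,
$$\Big|v_j^\pm-\sum_A\frac{a_A+a_A'}2\,1_{B_A^-}\Big|\le(\Lambda+C_m)\sum_{\mathcal C}\max_{A\in\mathcal C}|a_A(V_j)|\,1_{B_{\mathcal C}}.$$
By (2.1), $\|v_j^\pm-\frac12(\bar v_j+\bar v_j')\|_\infty\to0$. Hence both sequences screen $\frac12(u+u')$.

Apply Proposition 5.1(a), then let $\theta\to0$, and then $\eta\to0$. We obtain
$$2S\big(\tfrac{u+u'}2\big)\le S(u)+S(u').$$
Since $S$ is lower semicontinuous, it is convex.

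**Step 2: additivity.** We show that $S(u+u')=S(u)+S(u')$ if $u,u'\in W$ have disjoint supports.

For any $k$ there are $k$ smooth cut-offs, equal to $1$ near $\operatorname{supp}u$ and to $0$ near $\operatorname{supp}u'$, whose transition layers have disjoint compact neighbourhoods. Let $v_j,v_j'\to0$ in $L^d$ with bounded energies. Along a subsequence, one of these neighbourhoods carries at most $C/k$ of $[v_j]^d+[v_j']^d$. For its cut-off $\zeta$,
$$F_j(\hat\zeta v_j)+F_j((1-\hat\zeta)v_j)\le F_j(v_j)+C/k+o(1),$$
$$F_j\big(\hat\zeta v_j+(1-\hat\zeta)v_j'\big)\le F_j(v_j)+F_j(v_j')+C/k+o(1).$$
If $v_j$ screens $u+u'$, the two maps in the first line screen $u$ and $u'$. If $v_j,v_j'$ screen $u,u'$, the map in the second line screens $u+u'$. Proposition 5.1 gives both inequalities as $k\to\infty$.

**Step 3: bounds and infinite range.** The notion of screening does not involve the integrand. By Proposition 5.1 and (3.3), $S$ is therefore comparable to the strange term of the homogeneous energy $F^*$, with constants independent of $T$. By Theorem B, $S$ is finite exactly on
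$$V=W_0^{1,d}(\Omega;\mathbb R^m)\cap L^d(\mu),$$
and $S(u)\asymp\int|u|^d\,d\mu$ there.

For infinite range, pass to a subsequence along which the full energies and all their truncations with integer $T\ge r_0$ Γ-converge. By (3.3), the strange terms $S^T$ converge pointwise to $S$. So convexity, additivity and these bounds hold in general.

**Step 4: integral representation.** Convexity and the upper bound imply that $S$ is Lipschitz on bounded sets for the seminorm of $L^d(\mu)$ on $V$.

Choose a sequence $(u_k)$ dense in $V$ for the $W^{1,d}$ norm. Put $w=\sum\beta_k|u_k|$, with $\beta_k>0$ so small that the series converges in $W^{1,d}$ and in $L^d(\mu)$. Every $u\in V$ vanishes quasi-everywhere, hence $\mu$-a.e., on $\{w=0\}$. The measure $\nu=w^d\mu$ is finite.

The functional $\phi\mapsto S(w\phi)$, defined on Lipschitz maps, extends to a continuous convex functional $\tilde S$ on $L^d(\nu;\mathbb R^m)$. We have $S(u)=\tilde S(u/w)$ for $u\in V$. By inner regularity, two maps in $L^d(\nu)$ that vanish outside disjoint Borel sets are limits of Lipschitz maps with disjoint compact supports. By Step 2, $\tilde S$ is additive on such pairs.

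For $z\in\mathbb Q^m$, the set function $B\mapsto\tilde S(z1_B)$ is therefore a measure comparable to $|z|^d\nu$. Let $\tilde g(\cdot,z)$ be its density. For $\nu$-a.e. $x$, the function $\tilde g(x,\cdot)$ is comparable to $|z|^d$ and satisfies all convexity inequalities with rational data. So it extends to a convex function on $\mathbb R^m$. On the exceptional set put $\tilde g=|z|^d$.

The identity $\tilde S(\phi)=\int\tilde g(x,\phi)\,d\nu$ holds for rational-valued simple maps, and then for all $\phi$ by continuity. Theorem A follows with
$$g(x,z)=w(x)^d\,\tilde g\big(x,z/w(x)\big)$$
where $0<w(x)<\infty$, and $g(x,z)=|z|^d$ elsewhere. ∎

## 8. Proof of Theorem C

We force two components to spread along perpendicular needles. Where the needles cross, the Jacobian of these two components cannot vanish, and the integrand penalizes this. A third component supplies a Lipschitz bound, so that the argument also works for $p<2$.

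By the relaxation theorem on $B_\rho\setminus\overline B_1$, replacing $f$ by its quasiconvex envelope does not change $\varphi_f$. It therefore suffices to find a continuous $p$-homogeneous $f$, comparable to $|\cdot|^p$, with $\varphi_f$ non-convex. By density we may use competitors with $v\in L^{p^*}$ and $\nabla v\in L^p$, where $p^*=dp/(d-p)$.

**The integrand.** Let $u_0=\min\{1,|x|^{-(d-p)/(p-1)}\}$ be the $p$-capacitary potential of $B_1$, and let $\kappa_0=\int|\nabla u_0|^p$. Write $P_0,P_1,P_2$ for the rows of $P\in\mathbb R^{3\times d}$. For $R\ge1$ set
$$h_R(P_1,P_2)=\sum_{i=1}^2\big(R^{p-1}|P_i\cdot e_i|^p+R^{-1}|P_i|^p\big).$$
Fix $\phi\in C_c^\infty$ with $\phi=2$ on $B_1$. Let $\phi_i$ be obtained from $\phi$ by replacing $x_i$ with $x_i/R$. Then $\phi_i=2$ on $B_1$, and
$$\int h_R(\nabla\phi_1,0)\le C_0,\qquad\int h_R(0,\nabla\phi_2)\le C_0,$$
with $C_0$ independent of $R$. Choose $\Lambda_R$ such that $|\nabla\phi_i|\le\Lambda_R|\nabla u_0|$ a.e. Define the closed cone
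$$\mathcal K=\{P:\ |P_1||P_2|=0,\ \ |P_1|+|P_2|\le\Lambda_R|P_0|\}$$
and the integrands
$$f_n(P)=n|P_0|^p+n\operatorname{dist}(P,\mathcal K)^p+h_R(P_1,P_2).$$
The competitors $(u_0,\phi_1,0)$ and $(u_0,0,\phi_2)$ show that $\varphi_{f_n}(1,2,0)$ and $\varphi_{f_n}(1,0,2)$ are at most $n\kappa_0+C_0$.

Fix $R$ large, and suppose that every $\varphi_{f_n}$ is convex. We derive a contradiction.

**A limit map with zero Jacobian.** By convexity there are maps $(v_0^n,w^n)$, equal to $(1,1,1)$ on $B_1$, with $f_n$-energy at most $n\kappa_0+C_0+1$. Since $\int|\nabla v_0^n|^p\ge\kappa_0$, we have:

* $\int|\nabla v_0^n|^p\to\kappa_0$, and hence $\nabla v_0^n\to\nabla u_0$ in $L^p$ by uniform convexity;
* the distance of $(\nabla v_0^n,\nabla w^n)$ from $\mathcal K$ tends to zero in $L^p$;
* $\int h_R(\nabla w^n)\le C_0+1$.

Thus $\min\{|\nabla w_1^n|,|\nabla w_2^n|\}\to0$ in $L^p$, and $|\nabla w^n|\le\Lambda_R\|\nabla u_0\|_\infty+q_n$ with $0\le q_n\to0$ in $L^p$.

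The maps $w^n$ are uniformly Lipschitz on the sets $\{\mathcal Mq_n\le1\}$, whose complements have measure tending to zero. Extend these restrictions to uniformly Lipschitz maps. Along a subsequence, the extensions converge locally uniformly to the weak limit $w$ of $w^n$. Their $2\times2$ minors are bounded and tend to zero in measure. By weak continuity of minors, the Lipschitz map $w$ satisfies
$$\partial_1w_1\,\partial_2w_2-\partial_2w_1\,\partial_1w_2=0\quad\text{a.e.}\tag{8.1}$$
Also $w=(1,1)$ on $B_1$ and $\int h_R(\nabla w)\le C_0+1$. Apply the Sobolev inequality to $w_i$ after rescaling $x_i$ by $R$. This gives
$$\sum_{i=1}^2\int\big(R^{p-1}|\partial_iw_i|^p+R^{-1}|w_i|^{p^*}\big)\le C,\tag{8.2}$$
with $C$ independent of $R$.

**The crossing.** If $d>2$, use Fubini's theorem to fix $(x_3,\dots,x_d)$ of norm less than $1/2$ such that (8.1) and (8.2) hold on the corresponding plane, with a larger $C$. On this plane $w=(1,1)$ on $[0,\frac12]^2$.

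Put $\ell=\sqrt R$. Choose $a_2\in(0,\frac12)$ and $b_2\in(1,1+\ell)$ such that the $i=1$ integrand of (8.2) has integral at most $C$ on the line $x_2=a_2$, and at most $C/\ell$ on the line $x_2=b_2$.

On the first line, Hölder's inequality gives
$$|w_1-1|\le C(\ell/R)^{1-1/p}\qquad\text{for }0\le x_1\le1+\ell.$$
On the second line, every interval of length $R$ contains a point where $|w_1|\le(C/\ell)^{1/p^*}$, and $w_1$ oscillates on that interval by at most $(C/\ell)^{1/p}$. So for large $R$ and $0\le x_1\le1+\ell$,
$$w_1(x_1,a_2)>\tfrac23,\qquad w_1(x_1,b_2)<\tfrac13 .$$
In the same way we find $a_1\in(0,\frac12)$ and $b_1\in(1,1+\ell)$ with $w_2(a_1,x_2)>\frac23$ and $w_2(b_1,x_2)<\frac13$ for $0\le x_2\le1+\ell$.

By the Poincaré–Miranda theorem, the image of $[a_1,b_1]\times[a_2,b_2]$ under $w$ contains $[\frac13,\frac23]^2$. By (8.1) and the area formula, this image has measure zero. This contradiction shows that some $\varphi_{f_n}$ is not convex. ∎
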